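\documentclass[a4paper,aps,prd,12pt,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}
\def\eps{\varepsilon}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cD{{\cal D}}
\def\cG{{\cal G}}
\def\cL{{\cal L}}
\def\cR{{\cal R}}
\def\cW{{\cal W}}
\def\jx{\langle x\rangle}

\begin{document}

\title{Uniform stability of grey-body factors of regular black holes in four-dimensional quasi-topological gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
WKB calculations for $\ell=1,2$ suggest that the scalar grey-body factors of regular black holes in quasi-topological gravity are close to the Schwarzschild ones. We prove estimates that hold for all frequencies and all multipoles at once. They apply to a general class of non-extremal metrics with one photon sphere, connected to the Schwarzschild metric by a parameter $\eps$. The exact grey-body factor equals that of the Schwarzschild black hole of the same temperature, taken at an effective multipole number given by quadratures, with relative error $O(\eps/(\ell+1))$. The absorption cross section changes by a relative amount $O(\eps)$, uniformly in frequency, and this order is sharp. For two quasi-topological models, the largest deviation of the $\ell$-th grey-body factor at fixed mass is $\tanh(\pi\ell\eps/729)$ and $\tanh(\pi\ell\eps/54)$, respectively, up to an error $O(\eps)$ that is uniform in $\ell$.
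\end{abstract}
\maketitle

\section{Introduction}

A theory that removes the singularity inside a black hole usually changes the exterior too, and one would like to know how much of this change a scattered wave can reveal. Quasi-topological gravity is a convenient setting for the question, because it has regular black holes as vacuum solutions. These were found first in higher dimensions \cite{BCH}, and non-polynomial versions of the theory provide them in four dimensions \cite{BCHM,BCR}.

The basic scattering observables are the grey-body factors, the probabilities that partial waves cross the potential barrier around the horizon. They determine the absorption cross section and the Hawking spectrum \cite{Page,Review}. Dubinsky \cite{Dub} computed them for a scalar field on two metrics of \cite{BCR}, using the sixth-order WKB formula for $\ell=1,2$ and two values of the regularization length in each model. He found small deviations from the Schwarzschild case and good agreement with the correspondence between grey-body factors and quasinormal modes \cite{KZ}.

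Similar calculations exist for other quasi-topological and non-polynomial black holes \cite{Arb,Fan,Jum} and for parametrized deformations of the Schwarzschild problem \cite{Ant,ABS}. The stability of grey-body factors under changes of the potential has been studied mainly by numerical means \cite{RDP,OTM,KP}. The rigorous results known to us concern a single background. They are lower bounds of the Visser type \cite{BV,Manea}, and semiclassical asymptotics at fixed energy \cite{Ramond}, at low energy \cite{CSST,CDST} and near the top of the barrier \cite{Ramond,CPS}. Their errors do not vanish with the deformation, so subtracting two such formulas does not control a small difference between two black holes. Ordinary perturbation theory does control this difference, but its constants depend on the frequency and the multipole number.

Here we estimate the difference uniformly in the deformation, the frequency and the multipole number, including $\ell=0$. Theorem~\ref{t1} reduces the exact grey-body factors to the Schwarzschild ones, with a relative error proportional to the product of the deformation and $1/(\ell+1)$. Theorem~\ref{t2} gives the deviation at fixed $\ell$ and proves the stability of the total cross section. For the models of \cite{Dub}, these theorems determine the size of the deviation and the range of multipoles in which it is small.

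Several ingredients are classical. Comparing two barriers with equal phase integrals is the idea of Miller and Good \cite{MG}. We carry it out by continuous deformation, in the manner of Moser \cite{Moser}, using the third-order equation for the diagonal of the Green function \cite{GD}. Our contribution is the uniform estimates and the theorems that follow from them.

Section~\ref{s2} describes the metrics. Section~\ref{s3} sets up the scattering problem and bounds its Green function. Section~\ref{s4} shows that a deformation of the potential acts like a shift of the multipole number. The main results are stated, proved and discussed in Sec.~\ref{s5}.

\section{Regular black hole metrics}\label{s2}

We work with metrics
\begin{equation}
ds^2=-f\,dt^2+f^{-1}dr^2+r^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2).
\end{equation}
A family $f(r;\eps)$, $0\le\eps\le\eps_1$, is called {\it admissible} if $f(r;0)$ is a Schwarzschild metric function and the following conditions hold.
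\begin{enumerate}
\item[(H1)] $f$ is a smooth function of $(1/r,\eps)$ for $0\le 1/r\le 1/r_h(\eps)$. It equals $1$ at infinity and $0$ at the horizon $r_h$, and $\partial_rf>0$ for $r\ge r_h$.
\item[(H2)] $U=f/r^2$ has exactly one critical point in $r>r_h$, the photon sphere. This point is nondegenerate, and $f$ is analytic in $(r,\eps)$ near it.
\end{enumerate}
The number $\eps_1$ need not be small. Rescaling all lengths by a factor analytic in $\eps$ preserves admissibility. The families below can therefore be normalized either to constant mass or to constant Hawking temperature $\kappa/2\pi$, where $\kappa=\partial_rf(r_h)/2$.

The two models studied in \cite{Dub} are
\begin{equation}\label{models}
f_{\rm I}=1-\frac{2Mr^2}{\sqrt{r^6+4l^4M^2}},\qquad
f_{\rm II}=1-\frac{r^2}{l^2}\left(1-e^{-l^2M/r^3}\right).
\end{equation}
The asymptotic mass is $m=M$ in model I and $m=M/2$ in model II. We set
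\begin{equation}
\eps=(l/m)^4\quad\text{(model I)},\qquad \eps=(l/m)^2\quad\text{(model II)}.
\end{equation}
The horizon becomes extremal at $l=2^{3/2}3^{-3/4}M\approx1.2408M$ and $l\approx0.511M$, respectively.

Both models are admissible on every interval $[0,\eps_1]$ below extremality. Indeed, they are analytic in $(1/r,\eps)$ and have the form $f=1-r^2H(p)/l^2$, where $p=2ml^2/r^3$ and $H=p/\sqrt{1+p^2}$ or $H=1-e^{-p}$. Hence
\begin{equation}
r\partial_rf=(1-f)\left(\frac{3pH_p}{H}-2\right),\qquad
r^3\partial_rU=\frac{6m}{r}H_p-2 .
\end{equation}
The ratio $pH_p/H$ equals $1/(1+p^2)$ or $p/(e^p-1)$ and increases with $r$. Thus $\partial_rf$, which is positive at a non-extremal horizon, stays positive. Next, $\ln H_p$ equals $-\frac32\ln(1+p^2)$ or $-p$, so the logarithm of $6mH_p/r$ is strictly concave in $\ln r$. Since $6mH_p/r$ exceeds $2$ at the horizon and vanishes at infinity, it takes the value $2$ exactly once, with nonzero slope. This proves (H2).

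Let $\Omega_\eps^2=\max U$. Its derivative with respect to $\eps$ is the value of $\partial_\eps f/r^2$ at the photon sphere. At fixed mass this is positive in both models. At $\eps=0$ and $r=3m$ we have $f=1/3$, and $\partial_\eps f$ equals $4/2187$ and $2/81$, respectively. Therefore
\begin{equation}\label{shift}
\frac{\Omega_\eps}{\Omega_0}-1=\frac{2\eps}{729}+O(\eps^2)\quad\text{(model I)},\qquad
\frac{\Omega_\eps}{\Omega_0}-1=\frac{\eps}{27}+O(\eps^2)\quad\text{(model II)}.
\end{equation}

From now on we fix an admissible family and use the mass at $\eps=0$ as the unit of length. Constants $C$, and those implicit in $O(\cdot)$, $\lesssim$ and the two-sided bound $\asymp$, may depend on the family. They never depend on $\eps$, the frequency or the multipole number.

\section{The scattering problem}\label{s3}

Let $x$ be the tortoise coordinate, $dx=dr/f$, with $x=0$ at the photon sphere, and let $s=\ln(r/r_h)$. A prime denotes $d/dx$ and a dot denotes $d/ds$, so that $d/dx=(f/r)\,d/ds$. A massless scalar wave $e^{-i\omega t}Y_{\ell m}\Psi/r$ with $\omega>0$ obeys
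\begin{equation}\label{ode}
\Psi''=P\Psi,\qquad P=V-\omega^2,\qquad V=\lambda U+W,\qquad W=U\dot f,
\end{equation}
where $\lambda=\ell(\ell+1)$. We allow any real $\lambda\ge0$ and write $\Lambda=1+\lambda$ and $\jx=1+|x|$. The symbol $\lambda_1$ denotes a sufficiently large constant.

Let $\psi_\pm$ be the solutions that behave as $\omega^{-1/2}e^{\pm i\omega x}$ for $x\to\pm\infty$. They carry unit flux, ${\rm Im}(\bar\psi_\pm\psi_\pm')=\pm1$. In terms of $\cW=\psi_-'\psi_+-\psi_-\psi_+'$, the grey-body factor and the outgoing Green function of $-d^2/dx^2+P$ are
\begin{equation}
\Gamma_\eps(\omega,\lambda)=\frac{4}{|\cW|^2},\qquad
G(x,y)=G(y,x)=\frac{\psi_-(x)\psi_+(y)}{\cW}\quad(x\le y).
\end{equation}

The potential has three properties:
\begin{enumerate}
\item[(V1)] $0<V\lesssim\Lambda\jx^{-2}$;
\item[(V2)] $V\gtrsim1$ on $[-2,2]$;
\item[(V3)] for $\lambda\ge\lambda_1$, the only critical point of $V$ is a maximum in $[-1,1]$.
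\end{enumerate}
The first two follow from (H1). For the third, note that $U'=U(\dot f-2f)/r$ and $W'=O(U/r)$. Thus $|W'|\lesssim|U'|$ outside a small neighborhood of $x=0$, while $V''<0$ inside it for large $\lambda$.

We first need a bound on $G$. It loses powers of $\Lambda$, but it is uniform in frequency.

\begin{lemma}\label{l1}
Under {\rm(V1)--(V3)}, $|G(x,y)|^2\le A(x)A(y)$, where $A(x)=C\min\{\Lambda/\omega,\ \Lambda^2\jx\}$.
\end{lemma}

\begin{pf}
Put $\mu=\mu_0/\Lambda$ with a small constant $\mu_0\le1/2$. If $\lambda<\lambda_1$, let $I=[-\mu/\omega,\mu/\omega]$. If $\lambda\ge\lambda_1$, move the origin to the maximum of $V$ and let $I$ be the union of $[-\mu/\omega,\mu/\omega]$ and $\{V\ge(1-\mu)\omega^2\}$. In both cases $I=[x_-,x_+]$ is an interval. By (V1), the negative part $P_-$ of $P$ and the length of $I$ satisfy
\begin{equation}\label{Ibound}
\int_IP_-\,dx\le C\mu\omega\sqrt\Lambda,\qquad |I|\le C\sqrt\Lambda/\omega,
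\end{equation}
with $C$ independent of $\mu_0$.

On the half-lines $\pm(x-x_\pm)\ge0$ we have
\begin{equation}\label{jost}
|\psi_\pm'|^2\lesssim\omega,\qquad|\psi_\pm|^2\lesssim\Lambda/\omega\lesssim\Lambda^2\jx .
\end{equation}
For $\lambda\ge\lambda_1$, the function $|\psi_\pm'|^2-P|\psi_\pm|^2$ has derivative $-V'|\psi_\pm|^2$. It therefore increases toward its limit $2\omega$ at $\pm\infty$, and $-P\ge\mu\omega^2$ gives \eqref{jost}. For $\lambda<\lambda_1$, the logarithmic derivative of $|\psi_\pm'|^2+\omega^2|\psi_\pm|^2$ is at most $V/\omega$ in modulus, and the integral of $V/\omega$ outside $I$ is bounded.

Fix $y$, and put $u=G(\cdot,y)$ and $g=|G(y,y)|$. On the two sides of $y$ we have $u=\alpha_\pm\psi_\pm$, and the jump of $u'$ gives $|\alpha_+|^2+|\alpha_-|^2={\rm Im}\,G(y,y)\le g$. Hence
\begin{equation}\label{ug}
|u(x)|^2\le A(x)\,g
\end{equation}
whenever $x\ge\max\{y,x_+\}$ or $x\le\min\{y,x_-\}$.

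Now let $y\in I$. Integration by parts and \eqref{jost} give
\begin{equation}
\int_I\left(|u'|^2+P|u|^2\right)dx=\bar u(y)+[\bar uu']_{x_-}^{x_+}=O(\sqrt\Lambda\,g).
\end{equation}
We also have $\sup_I|u|^2\le2|u(x_+)|^2+2|I|\int_I|u'|^2$. For small $\mu_0$, this and \eqref{Ibound} imply $\int_IP_-|u|^2\le\frac12\int_I|u'|^2+O(\sqrt\Lambda\,g)$. Consequently
\begin{equation}
\int_I\left(|u'|^2+P_+|u|^2\right)dx\lesssim\sqrt\Lambda\,g,\qquad \sup_I|u|^2\lesssim\Lambda g/\omega .
\end{equation}
If $\omega$ is below a small constant, then $[-1,1]\subset I$ and $P\gtrsim1$ there, so also $|u(x)|^2\lesssim\jx\sqrt\Lambda\,g$ on $I$. For all other $\omega$ we have $\Lambda/\omega\lesssim\Lambda$. Thus \eqref{ug} holds for $x,y\in I$ too.

Taking $x=y$ in \eqref{ug} gives $g\le A(y)$ for every $y$. Up to an exchange of $x$ and $y$, every pair falls under one of the cases treated.
\end{pf}

Write $\cG(x)=G(x,x)$. An integrable variation $\delta V$ changes the Wronskian by $\int\delta V\psi_-\psi_+dx$. Therefore
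\begin{equation}\label{var}
\delta\ln\Gamma=J[\delta V],\qquad J[h]=-2\,{\rm Re}\int h\,\cG\,dx .
\end{equation}
In particular, $\partial_\lambda\ln\Gamma=J[U]$.

Some variations have no effect on $\Gamma$. As a product of two solutions, $\cG$ satisfies $\cG'''=4P\cG'+2P'\cG$. For any real function $\xi$ this gives
\begin{equation}
\left(2P\xi'+P'\xi-\tfrac12\xi'''\right)\cG=
\left[\xi\left(2P\cG-\tfrac12\cG''\right)+\tfrac12\left(\xi'\cG'-\xi''\cG\right)\right]'.
\end{equation}
The quantity $2P\cG-\frac12\cG''=(P\psi_-\psi_+-\psi_-'\psi_+')/\cW$ tends to $-i\omega$ at both ends. So the real part of the right-hand side integrates to zero, provided that $\xi$ is bounded and $\xi',\xi''\to0$ at both ends. For $\lambda>0$ define
\begin{equation}
E=\frac{\omega^2}{\lambda},\qquad q=U-E,\qquad
\cD\xi=2q\xi'+q'\xi,\qquad \cR\xi=2W\xi'+W'\xi-\tfrac12\xi'''.
\end{equation}
When $\cD\xi$ and $\cR\xi$ are integrable, we obtain the exact identity
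\begin{equation}\label{gauge}
J[\cD\xi]=-\lambda^{-1}J[\cR\xi].
\end{equation}
Repeated use of \eqref{gauge} will recover the powers of $\Lambda$ lost in Lemma~\ref{l1}.

Finally, we introduce the semiclassical quantities. Let $\gamma=\sqrt{-U''(0)/2U(0)}$ be the Lyapunov exponent of the photon sphere, and put
\begin{equation}
a=\Omega^2-E,\qquad\beta=\frac{\pi}{2\Omega\gamma},\qquad
z=\frac{\pi(\Omega\sqrt\lambda-\omega)}{\gamma},\qquad K(z)=\frac1{1+e^{2z}}.
\end{equation}
The function $K(z)$ is the usual eikonal approximation to $\Gamma$ \cite{KZ,Review}. The barrier integral, continued above the peak by the parabolic formula, is
\begin{equation}\label{theta}
\theta_\eps(\omega,\lambda)=
\begin{cases}
\displaystyle\int_{\lambda U>\omega^2}\sqrt{\lambda U-\omega^2}\,\frac{dr}{f},& a>0,\\[3mm]
\beta\sqrt\lambda\,a,& a\le0 .
\end{cases}
\end{equation}
At fixed $\omega$ it increases strictly from $-\infty$ to $+\infty$ as $\lambda$ runs over $(0,\infty)$.

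Near the peak there is an analytic coordinate $\zeta$ with $U=\Omega^2-\zeta^2$ and $x_\zeta(0)=1/(\Omega\gamma)$. For small $a>0$ it gives
\begin{equation}\label{B}
\theta=\sqrt\lambda\,aB(a),\qquad B(a)=\int_{-1}^1\sqrt{1-t^2}\;x_\zeta(t\sqrt a)\,dt .
\end{equation}
The function $B$ is analytic at $a=0$, and $B(0)=\beta$.

\section{Deformations of the effective potential}\label{s4}

We use two classes of real functions $h$.
\begin{itemize}
\item $h\in\cA$ if $h$ and all its $x$-derivatives are integrable in $x$, and $h$ is holomorphic in a fixed small disc $|\zeta|<\rho_0$.
\item $h\in\cB$ if $h=Uv$, where $v$ and all its $s$-derivatives are integrable over $0<s<\infty$.
\end{itemize}
For functions that depend on parameters, membership includes uniform bounds on each of these integrals and, in $\cA$, on $|h|$ in each smaller disc. Note that $U,W\in\cA$. Since $U\jx\,dx\lesssim(1+\ln_+(1/s))\,ds$, Lemma~\ref{l1} gives
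\begin{equation}\label{crude}
|J[h]|\lesssim\Lambda/\omega\quad(h\in\cA),\qquad |J[h]|\lesssim\Lambda^2\quad(h\in\cB).
\end{equation}

Let us locate the metric deformation in these classes. Put $X=\partial_\eps x|_s$. The function $dx/ds=r/f$ equals $1/(2\kappa s)$ plus a smooth function near $s=0$, and $r+O(1)$ at infinity. Hence $X$ equals $\partial_\eps(1/2\kappa)\ln s$ plus a smooth function near $s=0$, and $X=r\,\partial_\eps\ln r_h+O(s)$ at infinity. At fixed $x$,
\begin{equation}
\frac{\partial_\eps U}{U}=\frac{\partial_\eps f|_s}{f}-2\partial_\eps\ln r_h+\frac{(2f-\dot f)X}{r},\qquad
\frac{\partial_\eps W}{U}=\dot f\,\frac{\partial_\eps U}{U}+\partial_\eps\dot f|_s-\frac{f\ddot fX}{r}.
\end{equation}
Both expressions, and all their $s$-derivatives, are $O(se^{-s})$ at infinity. At the horizon they are smooth apart from a smooth multiple of $\ln s$, which is absent if $\kappa$ is constant. Thus
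\begin{equation}\label{classes}
\partial_\eps U,\ \partial_\eps W\in\cA\ \text{ always},\qquad
\partial_\eps U,\ \partial_\eps W\in\cB\ \text{ at constant temperature}.
\end{equation}
In either case $\int|\partial_\eps V|\jx\,dx\lesssim\Lambda$, so for all $\omega$ and $\lambda$
\begin{equation}\label{crude2}
|\partial_\eps\ln\Gamma|\lesssim\Lambda^3 .
\end{equation}

For a small constant $\delta>0$, we divide the frequencies into the {\it lower} range $a\ge\delta$, the {\it central} range $|a|\le\delta$ and the {\it upper} range $a\le-\delta$. We also write $\cL=1+\ln_+(1/E)$.

\begin{lemma}\label{l2}
There is $\delta_0>0$ such that the following holds for every fixed $\delta\le\delta_0$ and every $N$.

{\rm(a)} In the lower range, let $h\in\cB$, or let $h\in\cA$ and $E\gtrsim1$. In the central range, let $h\in\cA$. Then for $\lambda\ge1$
\begin{equation}\label{expand}
J[h]=\hat c\,J[U]+O(\lambda^{-N}),\qquad \hat c=c[h]+O\!\left(\frac{1}{\lambda\cL}\right),\qquad c[h]=O(1/\cL).
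\end{equation}
Here $\hat c$ is a polynomial in $1/\lambda$ whose coefficients depend on $E$. For $a>0$,
\begin{equation}\label{c}
c[h]=\int_{q>0}\frac{h\,dx}{\sqrt q}\bigg/\int_{q>0}\frac{U\,dx}{\sqrt q}.
\end{equation}
In the central range, $c[h]$ is analytic in $a$ and equals $h(0)/\Omega^2$ at $a=0$. There all coefficients of $\hat c$ are smooth in $a$ and in any parameter on which $h,U,W\in\cA$ depend smoothly.

{\rm(b)} In the upper range, $J[h]=O(\omega^{-N})$ for $h\in\cA$ and $\omega\ge1$.
\end{lemma}

\begin{pf}
We shall find a number $c$ and a function $\xi$, allowed in \eqref{gauge}, such that
\begin{equation}\label{hom}
\cD\xi=k,\qquad k=h-cU,
\end{equation}
and such that $\cR\xi$ lies in the same class as $h$. Then $J[h]=cJ[U]-\lambda^{-1}J[\cR\xi]$. Applying this step $N+2$ times and bounding the last term by \eqref{crude} proves \eqref{expand}.

Two remarks will be used repeatedly. First, a solution of \eqref{hom} is
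\begin{equation}\label{xi}
\xi=\frac{{\rm sgn}\,q}{2\sqrt{|q|}}\int_{x_0}^x\frac{k\,dx}{\sqrt{|q|}}.
\end{equation}
If $x_0$ is a simple zero of $q$, take $q$ as a local coordinate and write $k\,dx=\chi(q)\,dq$. Then $\xi=\frac12\int_0^1\chi(tq)\,t^{-1/2}dt$. So $\xi$ is smooth at $x_0$, and its derivatives are bounded in terms of those of $k$ and $q$ and of $1/|q'(x_0)|$.

Second, consider a half-line on which $|q|\gtrsim1$ and on which $k$ and $q'$ are integrable with all their derivatives. Every solution is bounded there, by \eqref{xi} with a constant added to the integral. The relation $\xi'=(k-q'\xi)/2q$ then shows by induction that $\xi'$ is integrable with all its derivatives. The same follows for $\cR\xi$.

{\it Lower range, class $\cA$.} The two zeros of $q$ are uniformly simple and stay in a compact set. With $c$ given by \eqref{c}, formula \eqref{xi} defines the same function for either choice of the zero $x_0$. The two remarks give the required bounds. Holomorphy is not needed in this range or in the upper range, and we drop it from the definition of $\cA$ in both.

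{\it Lower range, class $\cB$.} Here we need uniformity as $E\to0$. Put $h=Uv$, $\xi=r\eta$ and $Q=r^2q=f-Er^2$. Direct differentiation gives
\begin{equation}\label{sform}
\cD\xi=U\left(2Q\dot\eta+\dot Q\eta\right),\qquad
\cR\xi=U\left(2w\dot\eta+\dot w\eta-\tfrac12\partial_s\big(f\partial_s(f\dot\eta)\big)\right),
\end{equation}
where $w=f^2/4+f\dot f/2$. Thus $\eta$ solves an equation of the form \eqref{hom}, with $(Q,v-c,s)$ in place of $(q,k,x)$.

Let $s_-<s_+$ be the zeros of $Q$, so that $s_+\asymp\cL$. At these points $\dot Q=\dot f-2f$, which is bounded away from zero by (H1), (H2) and $a\ge\delta$. We have $Er^2=f(s_+)e^{2(s-s_+)}$, and all derivatives of $f$ are $O(e^{-s})$. Hence, on $[0,s_++1]$, the function $Q$ is bounded, and its derivatives are bounded and have bounded $L^1$ norms. Since $U$ is monotonic on each side of its peak, $|Q|\gtrsim1$ at any fixed distance from $s_\pm$.

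Formula \eqref{c} now reads $c=\int vQ^{-1/2}ds/\int Q^{-1/2}ds$, with both integrals over $(s_-,s_+)$. The numerator is bounded and the denominator is $\asymp\cL$, so $c=O(1/\cL)$. It follows that $v-c$ and its derivatives have bounded $L^1$ norms on $[0,s_++1]$, although the length of this interval is unbounded. The arguments of the two remarks then bound $\sup|\eta|$ and the $L^1$ norms of $\dot\eta,\ddot\eta,\dots$ on this interval.

For $s\ge s_++1$ we have $|Q|\asymp e^{2(s-s_+)}$, and all derivatives of $Q$ are $O(|Q|)$. So $\eta$ and its derivatives are $O(e^{s_+-s})$ there. By \eqref{sform}, $\cR\xi\in\cB$ uniformly in $E$. For each $E$, the function $\xi=r\eta$ is bounded and $\xi',\xi''\to0$ at both ends, as \eqref{gauge} requires.

{\it Central range.} In the coordinate $\zeta$, Eq.~\eqref{hom} becomes
\begin{equation}
-2\zeta(\zeta\xi)_\zeta+c\,Ux_\zeta+2a\,\xi_\zeta=h\,x_\zeta .
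\end{equation}
Expand in powers of $\zeta$ and take $\rho_0/2\le\rho<\rho_0$. Give the pair $(\xi,c)$ the norm $|c|+\sum(n+1)|\xi_n|\rho^n$, and give a right-hand side $\sum b_n\zeta^n$ the norm $\sum|b_n|\rho^n$. The first term maps $\zeta^n$ to $-2(n+1)\zeta^{n+1}$, and $Ux_\zeta\neq0$ at $\zeta=0$. At $a=0$ the left-hand side is therefore an isomorphism of these Banach spaces, and $c=h(0)/\Omega^2$.

The map $\xi\mapsto\xi_\zeta$ is bounded between the same spaces. A Neumann series then gives a unique solution for $|a|\le\delta_0$, with $\delta_0$ independent of $\rho$ and $h$. The solution is analytic in $a$ and smooth in the other parameters. We take $\delta_0$ so small that the zeros of $q$ lie in $|\zeta|<\rho_0/4$, and extend $\xi$ to the real line by \eqref{hom}. By the second remark, $\cR\xi\in\cA$, with smooth dependence on the parameters. For $a>0$, integrating $(2\sqrt q\,\xi)'=k/\sqrt q$ between the zeros gives \eqref{c}.

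{\it Upper range.} Here $|q|\asymp E$ everywhere. Take $c=0$ and $x_0=0$ in \eqref{xi}. Then $E\,\cR\xi\in\cA$, so each step gains a factor $1/(\lambda E)=\omega^{-2}$. Since $\Lambda\lesssim\omega^2$, part (b) follows from \eqref{crude}.
\end{pf}

Lemma~\ref{l2} reduces the response to a deformation to the single quantity $J[U]=\partial_\lambda\ln\Gamma$, which we now estimate. Part (b) of the next lemma is a differentiable form of Kemble's formula \cite{Kemble}. Rigorous results of this kind are given in \cite{Ramond,CPS}; we include a proof of the version we need.

\begin{lemma}\label{l3}
Let $\delta$ be sufficiently small and $\lambda\ge\lambda_1$.

{\rm(a)} In the lower range, $-J[U]\asymp\cL/\sqrt\lambda$ and $\Gamma\lesssim e^{-\sqrt\lambda/C}$.

{\rm(b)} In the central range there is a function $\Theta(\omega,\lambda)$ such that
\begin{gather}
\ln\Gamma=\ln K(\Theta)+O(\lambda^{-2}),\qquad J[U]=\partial_\lambda\ln K(\Theta)+O(\lambda^{-2}),\label{kemble}\\
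|\Theta-z|\le\min\left\{\frac{C(1+z^2)}{\sqrt\lambda},\,1+\frac{|z|}2\right\},\qquad
\lambda\partial_\lambda\Theta=\beta\Omega^2\sqrt\lambda+O(1+|z|).\label{Theta}
\end{gather}
In particular, $|J[U]|\lesssim\lambda^{-1/2}\min\{1,e^{z}\}+\lambda^{-2}$.
\end{lemma}

\begin{pf}
We begin with (b). For $0\le\tau\le1$ consider
\begin{equation}
V_\tau=\lambda U_\tau+(1-\tau)W,\qquad U_\tau=(1-\tau)U+\frac{\tau\,\Omega^2}{\cosh^2x}.
\end{equation}
Each $U_\tau$ has a single nondegenerate maximum, of height $\Omega^2$, at $x=0$. For large $\lambda$, $V_\tau$ satisfies (V1)--(V3). So Lemma~\ref{l1} and the central case of Lemma~\ref{l2} apply, uniformly in $\tau$. They give
\begin{equation}
\partial_\tau\ln\Gamma=\lambda\,\hat c\;\partial_\lambda\ln\Gamma+O(\lambda^{-5}),\qquad \hat c=c[\partial_\tau U_\tau]+O(\nu),
\end{equation}
where $\nu=1/\lambda$ and $\hat c$ is smooth in $(\tau,a,\nu)$. Since $\partial_\tau U_\tau(0)=0$, we have $\hat c=O(|a|+\nu)$.

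At fixed $\omega$, follow the flow $d\lambda/d\tau=-\lambda\hat c$, that is,
\begin{equation}
\frac{da}{d\tau}=-(\Omega^2-a)\,\hat c,\qquad\frac{d\nu}{d\tau}=\nu\,\hat c .
\end{equation}
If $\delta$ and $\nu$ are small, a trajectory starting in $|a|\le2\delta$ stays in $|a|\le\delta_0$. Along it $\ln\Gamma$ changes by $O(\lambda^{-5})$. It ends at $\lambda_*=\lambda\,n(a,\nu)$, where $n$ is a smooth positive function of the initial data.

At $\tau=1$ the transmission probability is known exactly \cite{LL}:
\begin{equation}
\Gamma=\frac{\sinh^2\pi\omega}{\sinh^2\pi\omega+\cosh^2\left(\pi\sqrt{\lambda_*\Omega^2-1/4}\right)}.
\end{equation}
For the original potential we therefore have $\ln\Gamma=\ln K(\Theta)+O(\lambda^{-5})$, where
\begin{equation}
\Theta=\pi\left(\sqrt{\lambda_*\Omega^2-1/4}-\omega\right)=\sqrt\lambda\,F(a,\nu)
\end{equation}
and $F$ is smooth.

For $\nu=0$ and $a>0$ the flow conserves the barrier integral, because \eqref{c} says that $c[\partial_\tau U_\tau]=\partial_\tau\theta/(\lambda\partial_\lambda\theta)$. At $\tau=1$ this integral is $\pi(\Omega\sqrt{\lambda_*}-\omega)$. Hence $F(a,0)=aB(a)$ for $a>0$, and Taylor's theorem gives $F=\beta a+O(a^2+\nu)$ for both signs of $a$. Now \eqref{Theta} follows from
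\begin{equation}
z=\sqrt\lambda\left(\beta a+O(a^2)\right),\qquad
\lambda\partial_\lambda\Theta=\sqrt\lambda\left(\tfrac12F+EF_a-\nu F_\nu\right).
\end{equation}

It remains to differentiate the remainder $\ln\Gamma-\ln K(\Theta)$. By the resolvent identity and Lemma~\ref{l1},
\begin{equation}
\partial_\lambda^2\ln\Gamma=2\,{\rm Re}\iint U(x)U(y)\,G(x,y)^2\,dx\,dy=O(\lambda).
\end{equation}
So the remainder is $O(\lambda^{-5})$ and its second derivative is $O(\lambda)$. Taylor's formula with step $\lambda^{-3}$ shows that its first derivative is $O(\lambda^{-2})$. This proves (b).

For (a), fix a smooth nonzero function $h\ge0$ supported where $U>\Omega^2-\delta/4$. On the interval where $U\ge\Omega^2-\delta/2$ we have $P\asymp\lambda$. For $y$ in the support of $h$, write $G(\cdot,y)$ as the Dirichlet Green function of this interval plus a homogeneous solution. Comparison with constant potentials, by the maximum principle, shows that the first term is $\asymp\lambda^{-1/2}$ at $x=y$. The second term has boundary values $O(\Lambda^2)$ by Lemma~\ref{l1}, so the same comparison makes it $O(\Lambda^2e^{-\sqrt\lambda/C})$ at $x=y$. Thus $-J[h]\asymp\lambda^{-1/2}$. Since $h\in\cB$ and $c[h]\asymp1/\cL$, Eq.~\eqref{expand} gives $-J[U]\asymp\cL/\sqrt\lambda$.

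Finally, integrate this estimate in $\lambda$, starting from $\lambda_2=\max\{\lambda_1,\omega^2/(\Omega^2-\delta)\}$. The initial bound $\Gamma(\omega,\lambda_2)\lesssim e^{-\sqrt{\lambda_2}/C}$ is trivial if $\lambda_2=\lambda_1$ and follows from (b) otherwise.
\end{pf}

\section{Grey-body factors and correspondence with the Schwarzschild black hole}\label{s5}

For $\lambda=\ell(\ell+1)$ with $\ell\ge1$, define the effective multipole parameter $\tilde\lambda$ by equating the barrier integrals \eqref{theta} of the deformed and Schwarzschild black holes:
\begin{equation}\label{match}
\theta_0(\omega,\tilde\lambda)=\theta_\eps(\omega,\lambda).
\end{equation}
For $\ell=0$ put $\tilde\lambda=0$.

\begin{theorem}\label{t1}
For an admissible family of constant temperature there is a constant $C$ such that
\begin{equation}\label{main}
\left|\ln\frac{\Gamma_\eps(\omega,\ell(\ell+1))}{\Gamma_0(\omega,\tilde\lambda)}\right|\le\frac{C\eps}{\ell+1}
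\end{equation}
for all $\omega>0$, all $\ell\ge0$ and all $\eps\in[0,\eps_1]$. If the temperature is not constant, \eqref{main} holds for $\omega\ge b\ell$, where $b>0$ is arbitrary and $C$ depends on $b$.
\end{theorem}

\begin{pf}
The case $\ell=0$ follows from \eqref{crude2}. For $\ell\ge1$, vary $\eps$ and $\lambda$ together, keeping $\omega$ and $\theta$ fixed. This path joins $(0,\tilde\lambda)$ to $(\eps,\ell(\ell+1))$. The ratio $\theta/\omega$ depends only on $E$ and $\eps$, decreases with $E$, and tends to infinity uniformly as $E\to0$. So if $\omega\ge b\ell$, then $E\gtrsim1$ along the whole path. By \eqref{classes}, Lemma~\ref{l2} applies to $\partial_\eps U$ and $\partial_\eps W$ in both situations of the theorem.

Along the path $d\lambda/d\eps=-\lambda\bar c$, where $\bar c=\partial_\eps\theta/(\lambda\partial_\lambda\theta)$. Explicitly,
\begin{equation}\label{cbar}
\bar c=c[\partial_\eps U]\quad(a>0),\qquad
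\bar c=\frac{\partial_\eps\Omega^2+a\,\partial_\eps\ln\beta}{E+a/2}\quad(a\le0).
\end{equation}
In both cases $\bar c=O(1/\cL)$, so $\lambda\asymp\ell(\ell+1)$ on the path. It suffices to show that
\begin{equation}\label{total}
\frac{d\ln\Gamma}{d\eps}=\lambda J[\partial_\eps U]+J[\partial_\eps W]-\lambda\bar c\,J[U]
\end{equation}
is $O(\lambda^{-1/2})$.

Let $\lambda\le\lambda_1$. The sum of the first two terms is bounded by \eqref{crude2}. Lemma~\ref{l1} gives $|J[U]|\lesssim\int U\min\{\jx,1/\omega\}\,dx\lesssim\cL$, so the third term is bounded too.

Let $\lambda\ge\lambda_1$. In the upper range every term is $O(\lambda^{-1})$ by Lemma~\ref{l2}(b). In the other two ranges, Lemma~\ref{l2}(a) turns \eqref{total} into
\begin{equation}\label{total2}
\frac{d\ln\Gamma}{d\eps}=\lambda\big(c[\partial_\eps U]-\bar c\big)J[U]+O\!\left(\frac{|J[U]|}{\cL}\right)+O(\lambda^{-1}).
\end{equation}
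The second term is $O(\lambda^{-1/2})$ by Lemma~\ref{l3}, and the first vanishes for $a>0$.

There remains the first term for $-\delta\le a\le0$. From \eqref{B},
\begin{equation}
c[\partial_\eps U]=\frac{\partial_\eps\Omega^2+a\,\partial_\eps B/(aB)_a}{E+\tfrac12\,aB/(aB)_a}
\end{equation}
for small $a>0$, and by analyticity also for small $a\le0$. Since $B(0)=\beta$, comparison with \eqref{cbar} gives $c[\partial_\eps U]-\bar c=O(a^2)$. As $\lambda a^2\asymp z^2$ and $z\le0$, Lemma~\ref{l3}(b) bounds the first term of \eqref{total2} by
\begin{equation}
Cz^2\left(\lambda^{-1/2}e^{z}+\lambda^{-2}\right)\lesssim\lambda^{-1/2}.
\end{equation}
Integration along the path proves \eqref{main}.
\end{pf}

The estimate \eqref{main} is relative, so it is informative even where the transmission is exponentially small. We next compare the two black holes at the same multipole number, and also compare their absorption cross sections
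\begin{equation}
\sigma_\eps(\omega)=\frac{\pi S}{\omega^2},\qquad S=\sum_{\ell=0}^\infty(2\ell+1)\,\Gamma_\eps(\omega,\ell(\ell+1)).
\end{equation}

\begin{theorem}\label{t2}
For any admissible family there is a constant $C$ such that, for all $\omega>0$, $\lambda\ge0$ and $\eps\in[0,\eps_1]$,
\begin{gather}
\Big|\Gamma_\eps(\omega,\lambda)-\Gamma_0(\omega,\lambda)-\big[K(z_\eps)-K(z_0)\big]\Big|\le C\eps,\label{diff}\\
\left|\ln\frac{\sigma_\eps(\omega)}{\sigma_0(\omega)}\right|\le C\eps.\label{cross}
\end{gather}
At constant temperature, \eqref{cross} also holds for the ratio of the Hawking spectra.
\end{theorem}

\begin{pf}
For \eqref{diff} we show that $\partial_\eps[\Gamma-K(z)]$ is bounded at fixed $\omega$ and $\lambda$. Write $K_1=dK/dz$, so that $|K_1(z)|\lesssim e^{-2|z|}$. Then
\begin{equation}\label{dK}
\partial_\eps K(z)=K_1(z)\left[\beta\sqrt\lambda\,\partial_\eps\Omega^2-z\,\partial_\eps\ln\gamma\right].
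\end{equation}
For $\lambda\le\lambda_1$ both derivatives are bounded, by \eqref{crude2} and \eqref{dK}.

Let $\lambda\ge\lambda_1$. Outside the central range $|z|\gtrsim\sqrt\lambda$, so \eqref{dK} is bounded. The derivative $\partial_\eps\Gamma$ is bounded in the upper range by Lemma~\ref{l2}(b), and in the lower range by \eqref{crude2} and Lemma~\ref{l3}(a). In the central range we insert $c[\partial_\eps U]=\partial_\eps\Omega^2/\Omega^2+O(a)$ in \eqref{expand} and use Lemma~\ref{l3}(b):
\begin{equation}
\partial_\eps\Gamma=K_1(\Theta)\left[\beta\sqrt\lambda\,\partial_\eps\Omega^2+O(1+|z|)\right]+O(1).
\end{equation}
By \eqref{Theta}, $|K_1(\Theta)|\lesssim e^{-|z|}$ and $\sqrt\lambda\,|K_1(\Theta)-K_1(z)|\lesssim(1+z^2)e^{-|z|}$. So this expression differs from \eqref{dK} by a bounded amount. We have proved \eqref{diff}, and also the bound
\begin{equation}\label{local}
|\partial_\eps\Gamma|\lesssim1+\sqrt\lambda\,e^{-2|z|}.
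\end{equation}

For \eqref{cross} we show that $|\partial_\eps S|\lesssim S$. Termwise differentiation is justified by \eqref{crude2} and Lemma~\ref{l3}(a). Fix a large constant $\omega_1$.

Let $\omega\ge\omega_1$. There are $\asymp\omega$ multipoles with $-\delta\le a\le-\delta/2$. Each has $\ell\asymp\omega$ and, by Lemma~\ref{l3}(b), $\Gamma\ge1/2$. Thus $S\gtrsim\omega^2$. The multipoles in the lower range contribute $O(1)$ to $\partial_\eps S$. All the others have $\ell\lesssim\omega$, and $z$ grows by at least $\pi\Omega/\gamma$ when $\ell$ grows by one. By \eqref{local}, they contribute at most
\begin{equation}
C\sum_{\ell\le C\omega}\omega\left(1+\omega e^{-2|z|}\right)\lesssim\omega^2 .
\end{equation}

Let $\omega\le\omega_1$, and write $\Gamma_\ell$ for $\Gamma_\eps(\omega,\ell(\ell+1))$. There is a fixed $\ell_1$ such that all $\ell\ge\ell_1$ lie in the lower range and have $\lambda\ge\lambda_1$. Integrating Lemma~\ref{l3}(a) gives $\Gamma_\ell\le\Gamma_{\ell_1}e^{-(\ell-\ell_1)/C}$ for these multipoles. By \eqref{crude2},
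\begin{equation}
|\partial_\eps S|\lesssim\sum_\ell(\ell+1)^7\,\Gamma_\ell\lesssim\sum_{\ell\le\ell_1}\Gamma_\ell\le S .
\end{equation}

The last assertion holds because the emission rate per unit frequency is $S/[2\pi(e^{2\pi\omega/\kappa}-1)]$.
\end{pf}

\begin{corollary}\label{cor}
Compare the black holes \eqref{models}, for $0<\eps\le\eps_1$ below extremality, with the Schwarzschild black hole of the same mass. Uniformly in $\ell\ge0$,
\begin{equation}\label{tanh}
\sup_{\omega>0}|\Gamma_\eps-\Gamma_0|=
\begin{cases}
\tanh\dfrac{\pi\ell\,l^4}{729\,m^4}+O(l^4/m^4)&\text{in model I},\\[3mm]
\tanh\dfrac{\pi\ell\,l^2}{54\,m^2}+O(l^2/m^2)&\text{in model II}.
\end{cases}
\end{equation}
In both models $\sup_{\omega>0}|\sigma_\eps/\sigma_0-1|\asymp\eps$.
\end{corollary}

\begin{pf}
Since $zK_1(z)$ is bounded, replacing $\gamma_\eps$ by $\gamma_0=\Omega_0$ in $z_\eps$ changes $K(z_\eps)$ by $O(\eps)$. The bracket in \eqref{diff} then becomes $K(z_0+d)-K(z_0)$, with $d=\pi\sqrt\lambda\,(\Omega_\eps/\Omega_0-1)$. As $K=(1-\tanh z)/2$, its largest modulus is $\tanh(d/2)$. For $\ell\ge1$ this is attained at $\omega=\sqrt\lambda\,(\Omega_\eps+\Omega_0)/2$. Now insert \eqref{shift}. Dropping the terms $O(\eps^2)$ costs $O(\eps)$, because $t/\cosh^2t$ is bounded, and so does replacing $\sqrt\lambda$ by $\ell$. This proves \eqref{tanh}.

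The upper bound for the cross section is \eqref{cross}. For the lower bound, let $\omega\to\infty$ and fix any $a_0>0$. By Lemmas~\ref{l2}(b) and \ref{l3}, $\Gamma\to1$ uniformly for $a\le-a_0$, while $\Gamma$ is exponentially small in $\ell$ for $a\ge a_0$. This gives the familiar geometric limit $\sigma_\eps\to\pi/\Omega_\eps^2$. The supremum is therefore at least $1-\Omega_0^2/\Omega_\eps^2$. This is $\gtrsim\eps$, since $\partial_\eps\Omega_\eps^2>0$ on $[0,\eps_1]$.
\end{pf}

These results show how far the insensitivity observed in \cite{Dub} extends. For small $\eps$, the total cross section is close to the Schwarzschild one at every frequency. A single grey-body factor is uniformly close to its Schwarzschild value precisely when $\ell\eps$ is also small. The two statements are compatible because, by \eqref{local}, only the few multipoles near $z=0$ respond strongly to a change of $\eps$ at a given frequency. The eikonal formula alone predicts that the deviation tends to one as $\ell\to\infty$ at fixed $\eps$. Its error $O(1/\ell)$, however, exceeds the predicted effect when $\ell^2\eps\ll1$. Equation \eqref{diff} shows that this error cancels between the two black holes up to $O(\eps)$.

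The growth with $\ell$ comes from the part of the deformation that reaches the photon sphere. Suppose instead that an admissible family agrees with one fixed Schwarzschild metric for $r\ge r_0$, where $2m<r_0<3m$. Then $z_\eps=z_0$, and \eqref{diff} gives $|\Gamma_\eps-\Gamma_0|\le C\eps$ for all $\ell$ and $\omega$. Moreover, $\tilde\lambda=\lambda$ for $\omega^2\ge\lambda U(r_0)$, so at these frequencies the relative deviation is $O(\eps/(\ell+1))$ by Theorem~\ref{t1}.

The Reissner--Nordstr\"om family, with $\eps=r_-/r_+$, provides a check on Theorem~\ref{t1} that is separate from the proof. The standard matched-asymptotic formula at low frequency is $\Gamma\simeq C_\ell\,(\omega/\kappa)[\omega(r_+-r_-)]^{2\ell+1}$ \cite{Page}. In the same limit $\theta\simeq\sqrt\lambda\,\ln[{\rm const}\,\sqrt\lambda/(\omega(r_+-r_-))]$. Using the first formula also for non-integer $\ell$, one finds that at equal temperatures the ratio in \eqref{main} tends to $(1-\eps)^{2/(2\ell+1)}$ as $\omega\to0$. This has exactly the order allowed by the theorem. At unequal temperatures there is an extra factor $\kappa_0/\kappa_\eps$, which explains the normalization used there.

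We have not evaluated the constants $C$, so the theorems do not supply numerical error bars for a particular low multipole. The constants may also grow as $\eps_1$ approaches extremality. Extremal horizons, metrics with several photon spheres and gravitational perturbations are not covered.

\begin{thebibliography}{99}

\bibitem{BCH} P.~Bueno, P.~A.~Cano and R.~A.~Hennigar, Phys. Lett. B {\bf 861}, 139260 (2025), arXiv:2403.04827.

\bibitem{BCHM} P.~Bueno, P.~A.~Cano, R.~A.~Hennigar and \'A.~J.~Murcia, Phys. Rev. D {\bf 113}, 024019 (2026), arXiv:2509.19016.

\bibitem{BCR} J.~Borissova and R.~Carballo-Rubio, {\it Regular black holes from pure gravity in four dimensions}, arXiv:2602.16773.

\bibitem{Page} D.~N.~Page, Phys. Rev. D {\bf 13}, 198 (1976).

\bibitem{Review} R.~A.~Konoplya and A.~Zhidenko, {\it Grey-body factors of black holes}, arXiv:2610.24356.

\bibitem{Dub} A.~Dubinsky, {\it Scattering of a scalar field in the four-dimensional quasi-topological gravity}, arXiv:2603.17644.

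\bibitem{KZ} R.~A.~Konoplya and A.~Zhidenko, JCAP {\bf 09}, 068 (2024), arXiv:2406.11694.

\bibitem{Arb} J.~P.~Arbelaez, {\it Grey-body factors of higher dimensional regular black holes in quasi-topological theories}, arXiv:2601.22340.

\bibitem{Fan} S.~Fan, C.~Wu and W.~Guo, {\it Black hole correspondences of quasi-topological gravity: Shadows, quasinormal modes, graybody factors}, arXiv:2608.30169.

\bibitem{Jum} S.~Jumaniyozov {\it et al.}, {\it Ringdown and greybody signatures of rational regular black holes in non-polynomial gravity}, arXiv:2609.29062.

\bibitem{Ant} G.~Antoniou, {\it Parametrized quasinormal modes, greybody factors and their correspondence}, arXiv:2604.05084.

\bibitem{ABS} A.~Alonso-Bardaji, D.~Brizuela and M.~Schneider, {\it Hawking radiation and graybody factor of slightly deformed Schwarzschild black holes}, arXiv:2609.30020.

\bibitem{RDP} R.~F.~Rosato, K.~Destounis and P.~Pani, Phys. Rev. D {\bf 110}, L121501 (2024), arXiv:2406.01692.

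\bibitem{OTM} N.~Oshita, K.~Takahashi and S.~Mukohyama, Phys. Rev. D {\bf 110}, 084070 (2024), arXiv:2406.04525.

\bibitem{KP} R.~A.~Konoplya and T.~D.~Pappas, JCAP {\bf 02}, 038 (2026), arXiv:2507.01954.

\bibitem{BV} P.~Boonserm and M.~Visser, Phys. Rev. D {\bf 78}, 101502 (2008), arXiv:0806.2209.

\bibitem{Manea} F.~Manea, {\it Optimality of Visser--Boonserm greybody bounds}, arXiv:2612.47332.

\bibitem{Ramond} T.~Ramond, Commun. Math. Phys. {\bf 177}, 221 (1996).

\bibitem{CSST} O.~Costin, W.~Schlag, W.~Staubach and S.~Tanveer, J. Funct. Anal. {\bf 255}, 2321 (2008).

\bibitem{CDST} O.~Costin, R.~Donninger, W.~Schlag and S.~Tanveer, {\it Semiclassical low energy scattering for one-dimensional Schr\"odinger operators with exponentially decaying potentials}, arXiv:1105.4221.

\bibitem{CPS} R.~D.~Costin, H.~Park and W.~Schlag, J. Spectr. Theory {\bf 8}, 347 (2018), arXiv:1510.05322.

\bibitem{MG} S.~C.~Miller and R.~H.~Good, Phys. Rev. {\bf 91}, 174 (1953).

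\bibitem{Moser} J.~Moser, Trans. Amer. Math. Soc. {\bf 120}, 286 (1965).

\bibitem{GD} I.~M.~Gel'fand and L.~A.~Dikii, Russian Math. Surveys {\bf 30}, no.~5, 77 (1975).

\bibitem{Kemble} E.~C.~Kemble, Phys. Rev. {\bf 48}, 549 (1935).

\bibitem{LL} L.~D.~Landau and E.~M.~Lifshitz, {\it Quantum Mechanics: Non-relativistic Theory}, 3rd ed. (Pergamon, Oxford, 1977), \S25, Problem 4.

\end{thebibliography}
\end{document}
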